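\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}

\def\ep{{\epsilon}}
\def\p{{\partial}}
\def\cL{{\mathcal L}}
\def\cD{{\mathcal D}}
\def\cF{{\mathcal F}}
\def\cH{{\mathcal H}}
\def\cI{{\mathcal I}}
\def\ii{{\mathrm i}}

\begin{document}

\title{An optimal existence criterion for critical Toda systems of arbitrary rank with sign-changing prescribed functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
On a closed Riemann surface of unit area with Gauss curvature $K$ we consider the Toda system
\[
-\Delta u_i=\sum_{j=1}^N a_{ij}\rho_j(h_je^{u_j}-1),\qquad i=1,\dots,N,
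\]
for any Cartan matrix, any $\rho\in(0,4\pi]^N$, and functions $h_i$ which may change sign. The existence theorems of Jost-Lin-Wang, Sun-Zhu and Luo-Sun-Wang cover the $SU(N+1)$ system when $N=2$ or when only one $\rho_i$ equals $4\pi$. We allow any number of critical parameters. We show that a minimizer exists as soon as $\Delta\log h_i+\sum_ja_{ij}\rho_j-2K>0$ for one index $i$ and one point $p$ at which a reduced energy is least. We also prove a converse: if the inequality fails at $p$, then $h_i$ can be lowered, keeping its $2$-jet at $p$, so that no minimizer exists. Finally, the non-strict inequality is not sufficient even if it holds everywhere, and in genus zero a critical Toda functional with $N\geq2$ and nonnegative $h_i$ never has a minimizer.
\end{abstract}

\section{Introduction}

Throughout, $(M,g)$ is a closed connected Riemann surface of unit area and $K$ is its Gauss curvature. We are given positive numbers $\rho_1,\dots,\rho_N$, functions $h_1,\dots,h_N\in C^2(M)$ such that each set $M_i^+=\{h_i>0\}$ is nonempty, and an $N\times N$ matrix such that
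\begin{equation}\label{matrix}
(a_{ij})\ \text{is symmetric and positive definite},\qquad a_{ij}\leq0\ \text{ for } i\neq j.
\end{equation}
Its inverse is denoted by $(a^{ij})$. We look for minimizers of
\[
J(u)=Q(u)+\sum_{i=1}^N\rho_i\int_Mu_i,\qquad Q(u)=\frac12\sum_{i,j=1}^Na^{ij}\int_M\nabla u_i\nabla u_j,
\]
on $\cH=\{u\in H^1(M)^N:\int_Mh_ie^{u_i}=1\text{ for all }i\}$. They solve
\begin{equation}\label{toda}
-\Delta u_i=\sum_{j=1}^Na_{ij}\rho_j(h_je^{u_j}-1),\qquad i=1,\dots,N.
\end{equation}
If $a_{ii}=2$, $a_{i,i\pm1}=-1$ and the other entries vanish, this is the $SU(N+1)$ Toda system, known from holomorphic curves in $\mathbb{CP}^N$ and from nonabelian Chern-Simons theory. The Cartan matrix $(c_{ij})$ of any simple Lie algebra is covered as well: choose $d_j>0$ such that $a_{ij}=c_{ij}/d_j$ is symmetric, and replace $\rho_j$ by $d_j\rho_j$.

For $N=1$ and $a_{11}\rho_1=8\pi$, \eqref{toda} is the Kazdan-Warner equation, which is critical for the Moser-Trudinger inequality (see \cite{Fon,DJLW97})
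\begin{equation}\label{mt}
\log\int_Me^u\leq\frac1{16\pi}\int_M|\nabla u|^2+\int_Mu+C.
\end{equation}
Let $G_y=G(\cdot,y)$ be the Green function and $R$ its Robin function, normalized by
\[
-\Delta G_y=\delta_y-1,\qquad\int_MG_y=0,\qquad R(y)=\lim_{x\to y}\big(8\pi G(x,y)+4\log d(x,y)\big).
\]
For positive $h$, Ding, Jost, Li and Wang \cite{DJLW97} found a minimizer when $\Delta\log h+8\pi-2K>0$ at a maximum point of $2\log h+R$. The sign assumption was removed in \cite{SZ24,Z24}.

Jost and Wang \cite{JW01} proved that the $SU(N+1)$ functional is bounded below exactly when all $\rho_i\leq4\pi$; see \cite{SW05,B16} for other matrices. Accordingly we assume that $a_{ii}\rho_i\leq8\pi$ for all $i$, and we call the elements of
\[
I_c=\{i:a_{ii}\rho_i=8\pi\}
\]
\emph{critical}. If $I_c=\emptyset$, the direct method gives a minimizer. Otherwise the known results are expressed through the functions
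\[
\ell_i=\Delta\log h_i+\sum_{j=1}^Na_{ij}\rho_j-2K\qquad\text{on }M_i^+
\]
and the condition
\begin{equation}\label{global}
\ell_i>0\ \text{ on all of }M_i^+,\ \text{ for every }i\in I_c.
\end{equation}

\begin{thm}[Li-Li \cite{LL05}, Jost-Lin-Wang \cite{JLW06}, Sun-Zhu \cite{SZI,SZII}]\label{thm-old1}
For the $SU(3)$ system, \eqref{global} implies that $J$ has a minimizer.
\end{thm}

Here \cite{LL05} treats $h_1=h_2=1$, \cite{JLW06} treats positive $h_i$, and \cite{SZI,SZII} drop positivity from the hypotheses. We have quoted the form given in \cite{SZII}. In higher rank the following was recently obtained by a flow.

\begin{thm}[Luo-Sun-Wang \cite{LSW}]\label{thm-old2}
For the $SU(N+1)$ system with smooth $h_i$ and exactly one critical index, \eqref{global} implies that \eqref{toda} has a solution.
\end{thm}

These theorems leave three questions. The first concerns several critical indices when $N\geq3$, where different components may blow up at the same point. The second is where the inequality $\ell_i>0$ is really needed. This matters, because \eqref{global} in fact forces $h_i\geq0$ for every critical $i$ (Remark \ref{rem-sign}). Sun and Zhu \cite{SZI} expected that the maximum points of the $h_i$ would suffice. The third question is whether the inequality itself can be weakened. We answer all three.

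Write $j\sim i$ if $j\neq i$ and $a_{ij}\neq0$. For a probability measure $\mu$ put $G\mu=\int G_y\,d\mu(y)$, and define $N-1$ functions
\[
h^{i,\mu}_j=h_je^{a_{ij}\rho_iG\mu}\quad(j\sim i),\qquad h_j^{i,\mu}=h_j\quad(j\neq i,\ a_{ij}=0).
\]
We write $h^{i,x}$ when $\mu=\delta_x$. For $j\sim i$ the function $h_j^{i,x}$ is continuous and vanishes at $x$. Let $m_i(x)$ be the infimum of the functional of rank $N-1$ with matrix $(a_{jk})_{j,k\neq i}$, parameters $(\rho_j)_{j\neq i}$ and prescribed functions $h^{i,x}$. It need not be attained, and it is $0$ if $N=1$. For $i\in I_c$ and $x\in M_i^+$ we define the \emph{reduced energy} and its least value by
\begin{equation}\label{reduced}
E_i(x)=m_i(x)-\rho_i\Big(1+\log(\pi h_i(x))+\frac12R(x)\Big),\qquad\Lambda=\min_{i\in I_c}\inf_{M_i^+}E_i.
\end{equation}
We call $(i,p)$ a \emph{minimal pair} if $i\in I_c$, $p\in M_i^+$ and $E_i(p)=\Lambda$.

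\begin{thm}\label{thm-main}
Assume \eqref{matrix}, $a_{ii}\rho_i\leq8\pi$ for all $i$, and $I_c\neq\emptyset$. Then minimal pairs exist and $\inf_\cH J\leq\Lambda$, with equality if $J$ has no minimizer. If
\begin{equation}\label{local}
\Delta\log h_i(p)+\sum_{j=1}^Na_{ij}\rho_j-2K(p)>0
\end{equation}
for one minimal pair $(i,p)$, then $\inf_\cH J<\Lambda$, and every minimizing sequence has a subsequence converging in $H^1$ to a minimizer, which solves \eqref{toda}.
\end{thm}

One does not have to locate the minimal pairs in order to use this.

\begin{cor}\label{cor}
For each $i\in I_c$ there is $\theta_i\in(0,1]$, depending on the data other than $h_i$, such that $J$ has a minimizer if $\ell_i>0$ on $\{h_i\geq\theta_i\max h_i\}$ for every $i\in I_c$.
\end{cor}

This contains Theorems \ref{thm-old1} and \ref{thm-old2}. It also shows that on a surface with $K<0$ the Jost-Wang inequality ($h_i\equiv1$ and all $\rho_i=4\pi$) has extremal functions for every $N$.

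Condition \eqref{local} involves only the $2$-jet of $h_i$ at $p$. Our second theorem says that it is the best condition of this kind.

\begin{thm}\label{thm-converse}
In the setting of Theorem \ref{thm-main}, let $(i,p)$ be a minimal pair. The following are equivalent:

$(i)$ $\ell_i(p)>0$;

$(ii)$ $J$ has a minimizer whenever $h_i$ is replaced by a $C^2$ function $\tilde h_i\leq h_i$ with the same $2$-jet at $p$.
\end{thm}

Next, ``$>$'' cannot be replaced by ``$\geq$'' even in the global condition \eqref{global}.

\begin{thm}\label{thm-torus}
Consider the $SU(3)$ system on the flat square torus, with $\rho_1=4\pi$ and any $\rho_2\in(0,4\pi)$. There are smooth $h_1>0$ and $h_2\geq0$, $h_2\not\equiv0$, such that $\ell_1\geq0$ on $M$ and $J$ has no minimizer.
\end{thm}

In genus zero, the problem for nonnegative prescribed functions has a complete answer.

\begin{thm}\label{thm-sphere}
In the setting of Theorem \ref{thm-main}, let $M$ have genus zero and let $i\in I_c$. Suppose that there is some $j\sim i$, and that $h_j\geq0$ for all $j\sim i$. Then $\inf_\cH J=\Lambda$, and the infimum is not attained.
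\end{thm}

Let us compare $E_i$ with the quantities used before. For $SU(3)$ with $\rho_2<\rho_1=4\pi$, let $w$ attain $m_1(x)$. Put $\Gamma=w-4\pi G_x$ and $A_1(x)=R(x)-\rho_2G(h_2e^{\Gamma})(x)$. An integration by parts gives
\begin{equation}\label{E-su3}
E_1(x)=-4\pi-4\pi\log\pi-2\pi\big(2\log h_1(x)+A_1(x)\big)+\frac{\rho_2}2\int_M\Gamma(h_2e^\Gamma+1),
\end{equation}
which is the blow-up level computed in \cite[Sect.~3]{SZI}. Theorem 1.3 of that preprint imposes \eqref{local} at a maximum point of $2\log h_1+A_1$. However, the last term of \eqref{E-su3} also depends on $x$ and cannot be left out. We deduce from Theorem \ref{thm-sphere} that neither the maximum points of $2\log h_1+A_1$ nor those of the $h_i$ give a valid criterion (Examples \ref{ex-max} and \ref{ex-A}). Theorem \ref{thm-main} supplies the correct choice of point. For one critical index, the proof in \cite{LSW} already works at a minimum point of the full blow-up level, so that choice is implicit there.

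Our proofs do not use blow-up analysis of the system. They rest on the duality between Moser-Trudinger and logarithmic Hardy-Littlewood-Sobolev inequalities, which Wang \cite{W99} and Shafrir-Wolansky \cite{SW05} used to bound such functionals from below. We keep the remainder in this duality, which lets us handle sign changes and split off one component at a time. Several critical indices are then treated by induction on $N$. A single two-sided expansion yields both Theorem \ref{thm-main} and Theorem \ref{thm-converse}.

We do not claim that \eqref{local} is necessary for an individual $h$. For instance, on a flat torus with $h_i\equiv1$, $\rho_i=4\pi$ and $N\geq3$, the $SU(N+1)$ system has $\ell_i\equiv0$ for $1<i<N$, and we do not decide whether it has a minimizer.

In Sect.~2 we study sequences of bounded energy, and in Sect.~3 we bound their energy from below when they concentrate. Theorem \ref{thm-main} is proved in Sect.~4, and Theorems \ref{thm-converse}--\ref{thm-sphere} in Sect.~5. The letter $C$ denotes constants whose value may change, and subsequences are not relabelled.

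\section{Analysis on sequences of bounded energy}

For the sake of the induction, in Sects.~2--4 we only assume that each $h_j$ is continuous on $M$, positive somewhere, and $C^2$ on $M_j^+$. The functions $h_j^{i,x}$ inherit these properties, and principal submatrices inherit \eqref{matrix}. For any bounded $h$ and $u\in H^1(M)^N$ we put $\overline{u_j}=\int_Mu_j$ and
\[
J_h(u)=Q(u)+\sum_j\rho_j\Big(\overline{u_j}-\log\int_Mh_je^{u_j}\Big),
\]
with $J_h(u)=+\infty$ if some $\int_Mh_je^{u_j}\leq0$. Adding constants to the $u_j$ does not change $J_h$. So minimizing $J$ on $\cH$ is the same as minimizing $J_h$. We write $m(h)=\inf J_h$.

By a \emph{density} we mean a nonnegative $f\in L^2(M)$ with $\int_Mf=1$, identified with the measure $f\,dv_g$. We set
\[
\langle f,f'\rangle=\int_Mf\,Gf'=\int_M\nabla Gf\,\nabla Gf',\qquad\cL(f)=\int_Mf\log f-4\pi\langle f,f\rangle.
\]
We often use that $G\geq-C$. The sharp logarithmic Hardy-Littlewood-Sobolev inequality of Carlen-Loss \cite{CL92} and Beckner \cite{Be93} says that every compactly supported nonnegative $F\in L^2(\mathbb R^2)$ with $\int F=1$ satisfies
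\begin{equation}\label{hls}
\cD(F):=\int F\log F+2\iint F(x)F(y)\log|x-y|\,dxdy+1+\log\pi\geq0.
\end{equation}
In an isothermal chart, where $g=e^\phi|dz|^2$, we have $G(x,y)=-\frac1{2\pi}\log|x-y|+H(x,y)$ with $H$ smooth and symmetric, and
\begin{equation}\label{chart}
\Delta_{\mathbb R^2}H(x,\cdot)=e^\phi,\qquad\Delta_{\mathbb R^2}\phi=-2Ke^\phi,\qquad\tfrac12R(x)=\phi(x)+4\pi H(x,x).
\end{equation}
If a density $f$ is supported in the chart, and $\mu=f\,dv_g$, $F=fe^\phi$, then
\begin{equation}\label{L-chart}
\cL(f)=\cD(F)-1-\log\pi-\int\phi\,d\mu-4\pi\iint H\,d\mu d\mu.
\end{equation}

The first lemma is the dual form of familiar scalar facts: inequality \eqref{mt}, its improvement by Chen-Li \cite{CL91}, and the lower bound of \cite{DJLW97}.

\begin{lem}\label{lem-scalar}
$(i)$ $\cL(f)\geq-C$ for all densities $f$.

$(ii)$ If $\cL(f^n)\leq C$ and $f^n$ converges weakly to a measure which is not a Dirac mass, then $\langle f^n,f^n\rangle$ is bounded.

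$(iii)$ If $f^n\rightharpoonup\delta_x$, then $\liminf\cL(f^n)\geq-1-\log\pi-\frac12R(x)$.
\end{lem}

\begin{proof}
$(i)$ By Jensen's inequality and \eqref{mt},
\[
8\pi\langle f,f\rangle-\int_Mf\log f\leq\log\int_Me^{8\pi Gf}\leq4\pi\langle f,f\rangle+C.
\]

$(ii)$ There are $r,\theta\in(0,1)$ such that, for large $n$, the density $f=f^n$ has mass at most $\theta$ in every ball of radius $r$. Fix $\lambda\in(2\theta,2)$. Young's inequality gives
\[
-\lambda f(y)\log d(x,y)\leq f(y)\log^+f(y)+d(x,y)^{-\lambda}.
\]
Multiply by $f(x)$ and integrate over $\{d(x,y)<r\}$. This yields $4\pi\langle f,f\rangle\leq\frac{2\theta}\lambda\int_Mf\log f+C$. Since $\cL(f)\leq C$, both $\int_Mf\log f$ and $\langle f,f\rangle$ are bounded.

$(iii)$ Write $f^n=(1-t)f'+tf''$, where $f'$ and $f''$ are densities carried by $B_r(x)$ and by its complement, and $t=t_n\to0$. As $f\mapsto\langle f,f\rangle$ is convex,
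\[
\cL(f^n)\geq(1-t)\cL(f')+t\cL(f'')+t\log t+(1-t)\log(1-t).
\]
Use $(i)$ for $f''$ and \eqref{hls}--\eqref{L-chart} for $f'$. Then let $n\to\infty$ and $r\to0$.
\end{proof}

\begin{lem}\label{lem-alt}
For every $C_0$ there is $c>0$ with the following property. If $|h_j|\leq C_0$ for all $j$ and $J_h(u)\leq C_0$, then $J_h(u)\geq-1/c$, and the densities $f_j=e^{u_j}/\int_Me^{u_j}$ satisfy
\begin{equation}\label{lower-c}
\int_Mh_jf_j\geq c.
\end{equation}
If $(h^n,u^n)$ is a sequence of such pairs, then along a subsequence each $j$ satisfies one of the following, for all $s<\infty$:

$(a)$ $f_j^n$ is bounded in $L^s(M)$;

$(b)$ $j\in I_c$, $f_j^n\rightharpoonup\delta_{x_j}$ for some $x_j$, and $f^n_j$ is bounded in $L^s_{\rm loc}(M\setminus\{x_j\})$.

\noindent If $(a)$ holds for every $j$, then $\nabla u^n$ is bounded in $L^2$.
\end{lem}

\begin{proof}
Put $v_j=u_j-\overline{u_j}-\sum_ka_{jk}\rho_kGf_k$. Since $\int_M\nabla u_j\nabla Gf_j=\int_Mf_ju_j-\overline{u_j}$, expanding $Q(v)$ gives
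\begin{align*}
J_h(u)={}&Q(v)+\sum_j\rho_j\Big[\cL(f_j)+\Big(4\pi-\frac{a_{jj}\rho_j}2\Big)\langle f_j,f_j\rangle-\log\int_Mh_jf_j\Big]\\
&+\sum_{j<k}|a_{jk}|\rho_j\rho_k\langle f_j,f_k\rangle.
\end{align*}
Every term on the right is bounded below, so every term is bounded. This proves the first assertion. It also shows that $v$ is bounded in $H^1$, that $\cL(f_j)\leq C$, and that $\langle f_j,f_j\rangle\leq C$ for $j\notin I_c$. Since $a_{jk}\leq0$ for $k\neq j$,
\[
f_j\leq e^{u_j-\overline{u_j}}\leq Ce^{v_j}e^{a_{jj}\rho_jGf_j},
\]
and $e^{v_j}$ is bounded in every $L^s$ by \eqref{mt}.

We may assume that each $f^n_j$ converges weakly as a measure. If $\langle f^n_j,f^n_j\rangle$ is bounded, then $Gf_j^n$ is bounded in $H^1$, and $(a)$ follows from \eqref{mt}. Otherwise $j\in I_c$, and $f_j^n\rightharpoonup\delta_{x_j}$ by Lemma \ref{lem-scalar}. Given a compact set not containing $x_j$, take a closed ball $B$ around $x_j$ disjoint from it. On that set $G(f^n_j1_B)\leq C$. Moreover $t_n=\int_{M\setminus B}f_j^n\to0$. So, as in \cite{BM}, Jensen's inequality gives
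\[
\int_Me^{bG(f_j^n1_{M\setminus B})}\leq\sup_y\int_Me^{bt_nG_y}\leq C
\]
for each $b>0$ and large $n$. This proves $(b)$. The last assertion follows from the definition of $v$.
\end{proof}

We record three consequences.

First, suppose that $h^n\to h$ uniformly and $J_{h^n}(u^n)\leq C$. Then \eqref{lower-c} gives
\begin{equation}\label{stable}
J_h(u^n)=J_{h^n}(u^n)+o(1).
\end{equation}
Since clearly $\limsup m(h^n)\leq m(h)$, it follows that $m(h^n)\to m(h)$.

Second, $e^{-\beta G}$ is continuous on $M\times M$ for $\beta>0$, so $m_i$ is continuous on $M$. Thus
\begin{equation}\label{Ri}
E_i=R_i-\rho_i\log h_i,\quad\text{with }R_i\in C(M)\text{ independent of }h_i.
\end{equation}
In particular minimal pairs exist if $I_c\neq\emptyset$.

Third, let $u^n\in\cH$ be a minimizing sequence with $\nabla u^n$ bounded in $L^2$. By \eqref{lower-c} and Jensen's inequality, $\overline{u_j^n}\leq C$. As $J(u^n)$ is bounded, so is each $\overline{u_j^n}$. A weak $H^1$ limit $u$ lies in $\cH$ by \eqref{mt}, and it is a minimizer. Then $Q(u^n)\to Q(u)$, so the convergence is strong.

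\section{The lower bound under concentration}

Fix $i\in I_c$. We denote by $J^{(i)}$ and $Q^{(i)}$ the functional and the quadratic form obtained by deleting the index $i$, so that $m_i(x)=\inf J^{(i)}_{h^{i,x}}$. Let $(b^{jk})$ be the inverse of $(a_{jk})_{j,k\neq i}$. Given $u$ and a density $f$, put
\begin{equation}\label{w}
w_j=u_j-a_{ij}\rho_iGf\quad(1\leq j\leq N),\qquad\hat w=(w_j)_{j\neq i},\qquad\psi=\sum_{j,k\neq i}a_{ij}b^{jk}w_k.
\end{equation}
Expanding as before, and then completing the square, we find
\begin{gather*}
Q(u)+\rho_i\overline{u_i}=Q(w)+\rho_i\int_Mfu_i-4\pi\rho_i\langle f,f\rangle,\\
Q(w)=Q^{(i)}(\hat w)+\frac{a^{ii}}2\int_M|\nabla(w_i-\psi)|^2.
\end{gather*}
Since $h_je^{u_j}=h_j^{i,f}e^{w_j}$ for $j\neq i$, we obtain the splitting identity
\begin{equation}\label{split}
J_h(u)=J^{(i)}_{h^{i,f}}(\hat w)+\frac{a^{ii}}2\int_M|\nabla(w_i-\psi)|^2+\rho_i\Big(\int_Mfu_i-\log\int_Mh_ie^{u_i}-4\pi\langle f,f\rangle\Big).
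\end{equation}

\begin{prop}\label{prop-lower}
Suppose that $J_h(u^n)\leq C$, $i\in I_c$ and $f^n=e^{u_i^n}/\int_Me^{u_i^n}\rightharpoonup\delta_x$. Then $h_i(x)>0$ and $\liminf J_h(u^n)\geq E_i(x)$.
\end{prop}

\begin{proof}
We may assume that $J_h(u^n)$ converges. By \eqref{lower-c}, $h_i(x)>0$. Identity \eqref{split} with $f=f^n$ gives
\[
J_h(u^n)\geq J^{(i)}_{h^{i,f^n}}(\hat w^n)+\rho_i\Big(\cL(f^n)-\log\int_Mh_if^n\Big).
\]
Hence the first term on the right is bounded above. The functions $h^{i,f^n}_j$ are uniformly bounded, so Lemma \ref{lem-alt} applies to $(h^{i,f^n},\hat w^n)$. Put $k_j^n=e^{w_j^n}/\int_Me^{w_j^n}$. We claim that for $j\sim i$
\begin{equation}\label{claim}
\limsup_{n\to\infty}\int_M\big(h_j^{i,f^n}-h_j^{i,x}\big)k_j^n\leq0.
\end{equation}

Let $\beta=-a_{ij}\rho_i>0$ and $e_n=e^{-\beta Gf^n}-e^{-\beta G_x}$. By Jensen's inequality, $e^{-\beta Gf^n}\leq\int_Me^{-\beta G_y}f^n(y)$, and the right side converges uniformly to $e^{-\beta G_x}$. So $\sup e_n^+\to0$. Also $e_n$ is bounded and $Gf^n\to G_x$ in $L^1$, so $e_n\to0$ in $L^2$. The integral in \eqref{claim} is at most
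\[
C\sup e_n^++\|e_n\|_{L^2}\|h_j^-k_j^n\|_{L^2}.
\]
In case $(a)$ of Lemma \ref{lem-alt} the last norm is bounded. In case $(b)$ we have
\[
c\leq\int_Mh_j^{i,f^n}k_j^n\leq C\int_Mh_j^+k_j^n\to Ch_j^+(x_j).
\]
So $h_j^-$ vanishes near $x_j$, and the norm is again bounded. This proves \eqref{claim}.

From \eqref{claim} and \eqref{lower-c},
\[
J^{(i)}_{h^{i,f^n}}(\hat w^n)\geq J^{(i)}_{h^{i,x}}(\hat w^n)-o(1)\geq m_i(x)-o(1).
\]
Lemma \ref{lem-scalar}$(iii)$ finishes the proof.
\end{proof}

Together with Sect.~2, this gives the following.

\begin{cor}\label{cor-lower}
If some minimizing sequence in $\cH$ has no convergent subsequence, then $m(h)\geq E_i(x)$ for some $i\in I_c$ and $x\in M_i^+$.
\end{cor}

\section{Completion of the proof of Theorem \ref{thm-main}}

We first expand the energy near a point of concentration. Then we insert a test function and carry out the induction.

\subsection{A two-sided expansion}

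Fix $i\in I_c$ and $p\in M_i^+$. Take a complex isothermal coordinate $z$ with $z(p)=0$ and $\phi(0)=0$, and write $B_t=\{|z|<t\}$. Let $r\in(0,1)$ be so small that $\overline{B_{2r}}$ lies in the chart and in $M_i^+$. Fix $\gamma\in(0,\frac14]$ with $4\pi\gamma\leq|a_{ij}|\rho_i$ for all $j\sim i$, and put $s=2/\gamma$. For $0\leq t\leq r$ define
\[
\omega(t)=t^\gamma+\max_{|z|\leq t}\|D^2\log h_i(z)-D^2\log h_i(0)\|,\qquad\Psi(t)=\int_0^t(t-\tau)\omega(\tau)\,d\tau.
\]
The function $\Psi(|z|)$ is convex and $C^2$, and its $2$-jet at $0$ vanishes. It bounds the remainder in the second order Taylor formula for $\log h_i$ at $0$.

For a density $f$ supported in $\overline{B_{r/2}}$, let $\mu=f\,dv_g$, $F=fe^\phi$, and
\[
q=\int z\,d\mu,\quad V=\int|z-q|^2d\mu,\quad T=\Big|\int(z-q)^2d\mu\Big|,\quad P=\int\Psi(|z|)\,d\mu.
\]
The quantity we need to expand is
\[
\cF(f,\hat w)=J^{(i)}_{h^{i,f}}(\hat w)+\rho_i\Big(\cL(f)-\int_Mf\log h_i\Big).
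\]

\begin{lem}\label{lem-exp}
For every $C_1$ there are $C_2>0$ and $\delta_0\in(0,r/2)$ with the following property. Let $f$ be a density supported in $\overline{B_{\delta_0}}$. Suppose that, for $\nu=\mu$ or for $\nu=\delta_q$, we have $J^{(i)}_{h^{i,\nu}}(\hat w)<\infty$ and
\begin{equation}\label{hyp}
\|e^{w_j}\|_{L^1(M)}+\|e^{w_j}\|_{L^s(B_r)}\leq C_1\int_Mh_j^{i,\nu}e^{w_j}\qquad\text{for all }j\sim i.
\end{equation}
Then
\begin{equation}\label{expansion}
\cF(f,\hat w)=E_i(q)+\big[J^{(i)}_{h^{i,q}}(\hat w)-m_i(q)\big]+\rho_i\cD(F)-\frac{\rho_i}4\ell_i(p)V+\mathcal R,
\end{equation}
where $|\mathcal R|\leq C_2(T+P)$.
\end{lem}

\begin{proof}
Put $S=\int|z|^{2+\gamma}d\mu$, so that $S\leq CP$. By H\"older's inequality, $|q|V\leq S$ and $\int|z-q|^{2+\gamma}d\mu\leq CS$. Hence Taylor's formula at $q$ gives, for smooth $k$,
\begin{equation}\label{taylor}
\int k\,d\mu=k(q)+\frac V4\Delta_{\mathbb R^2}k(0)+O\big(\|k\|_{C^3(B_{r/2})}(T+S)\big).
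\end{equation}

\textbf{Step 1: the $i$-th component.} Apply \eqref{taylor} to $\phi$, to $H$ in each variable, and to the second order Taylor polynomial of $\log h_i$ at $0$. The Taylor remainder of $\log h_i$ contributes at most $P+\Psi(|q|)\leq2P$. By \eqref{chart} and \eqref{L-chart},
\begin{align}\label{step1}
\cL(f)-\int_Mf\log h_i={}&\cD(F)-1-\log(\pi h_i(q))-\frac12R(q)\nonumber\\
&-\frac V4\big(\Delta\log h_i(p)+8\pi-2K(p)\big)+O(T+P).
\end{align}

\textbf{Step 2: the other prescribed functions.} Let $j\sim i$, $\beta=-a_{ij}\rho_i$ and $\alpha=\beta/2\pi\geq2\gamma$. Let $s'=2/(2-\gamma)$ be the exponent conjugate to $s$. We claim that $Z=e^{\beta V/4}e^{-\beta G\mu}-e^{-\beta G_q}$ satisfies
\begin{equation}\label{Z}
\|Z\|_{L^\infty(M\setminus B_r)}+\|Z\|_{L^{s'}(B_r)}\leq C(T+S).
\end{equation}
For $x\notin B_r$ this follows from \eqref{taylor} with $k=G(x,\cdot)$. For $x\in B_r$, \eqref{taylor} with $k=H(x,\cdot)$ gives $|Z|\leq CY+C(T+S)$, where
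\[
Y(x)=|x-q|^\alpha\big|e^{\alpha U(x)}-1\big|,\qquad U(x)=\int\log\Big|1-\frac{y-q}{x-q}\Big|\,d\mu(y).
\]
Put $\tau=S^{1/(2+\gamma)}$. By Jensen's inequality, $e^{U(x)}\leq1+2\tau/|x-q|$. On $\{|x-q|\leq\tau\}$ we therefore have $Y\leq(3\tau)^\alpha$. The $L^{s'}$ norm of $Y$ over this disc is thus at most $C\tau^{2\gamma+2/s'}=CS$.

On the rest of $B_r$ we have $U\leq\log3$, so $Y\leq C|x-q|^{2\gamma}|U|$. Let $\kappa(t)=\big|\log|1-t|+{\rm Re}(t+t^2/2)\big|$ for $t\in\mathbb C$. Since $\int(y-q)\,d\mu=0$,
\[
Y(x)\leq CT|x-q|^{2\gamma-2}+C\int|x-q|^{2\gamma}\kappa\Big(\frac{y-q}{x-q}\Big)d\mu(y).
\]
The function $|x|^{2\gamma-2}$ is locally in $L^{s'}$. The function $|x|^{2\gamma}\kappa(1/x)$ is in $L^{s'}(\mathbb C)$: it is $O(|x|^{2\gamma-2})$ at $0$, it has a logarithmic singularity at $1$, and it is $O(|x|^{2\gamma-3})$ at infinity. By scaling, the $L^{s'}(dx)$ norm of the last integrand is $C|y-q|^{2+\gamma}$. Minkowski's inequality now gives \eqref{Z}.

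\textbf{Step 3.} We have $T+S\leq C\delta_0^2$. For small $\delta_0$, \eqref{hyp}, \eqref{Z} and H\"older's inequality show that $e^{\beta V/4}\int_Mh_j^{i,f}e^{w_j}$ and $\int_Mh_j^{i,q}e^{w_j}$ are both positive, and that their ratio is $1+O(T+S)$. Therefore
\[
J^{(i)}_{h^{i,f}}(\hat w)=J^{(i)}_{h^{i,q}}(\hat w)-\frac{\rho_iV}4\sum_{j\neq i}a_{ij}\rho_j+O(T+P).
\]
Adding $\rho_i$ times \eqref{step1}, and using $a_{ii}\rho_i=8\pi$, we get \eqref{expansion}.
\end{proof}

\subsection{Test function}

\begin{lem}\label{lem-test}
Let $\hat w\in(H^1\cap L^\infty)^{N-1}$ satisfy $J^{(i)}_{h^{i,p}}(\hat w)<\infty$. Then, as $\ep\to0$,
\[
m(h)\leq E_i(p)+\big[J^{(i)}_{h^{i,p}}(\hat w)-m_i(p)\big]-\frac{\rho_i}4\big(\ell_i(p)+o(1)\big)\ep^2\log\ep^{-2}.
\]
\end{lem}

\begin{proof}
Condition \eqref{hyp} holds with $\nu=\delta_p$ and some $C_1$. With the corresponding $\delta_0$, define $f$ by
\[
F=fe^\phi=\frac{b\,\ep^2}{\pi(\ep^2+|z|^2)^2}\,1_{B_{\delta_0}},\qquad b=1+\frac{\ep^2}{\delta_0^2}.
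\]
This is a density with $q=0$, $T=0$ and $V=\ep^2\log\ep^{-2}+O(\ep^2)$. Since $\Psi(t)=o(t^2)$, we have $P=o(V)$.

In terms of the mass $t=\mu(B_{|z|})\in[0,1]$ we have $|z|^2=\ep^2t/(b-t)$ and $F=(b-t)^2/(\pi b\ep^2)$. The angular mean of $\log|x-y|$ is $\log\max\{|x|,|y|\}$. So
\begin{gather*}
\int F\log F=-\log(\pi b\ep^2)+2\int_0^1\log(b-t)\,dt,\\
2\iint F(x)F(y)\log|x-y|=\int_0^12t\log\frac{\ep^2t}{b-t}\,dt.
\end{gather*}
It follows that $\cD(F)=\frac12-\log b+2\int_0^1(1-t)\log(b-t)\,dt$. This expression vanishes at $b=1$ and its derivative in $b$ is at most $2$. Hence $\cD(F)=O(\ep^2)$. In particular $\cL(f)=O(1)$, while $\int_Mf\log f=\log\ep^{-2}+O(1)$.

Let $\psi$ be as in \eqref{w}, and take
\[
u_i=\psi+8\pi Gf,\qquad u_j=w_j+a_{ij}\rho_iGf\quad(j\neq i).
\]
By Jensen's inequality, $\int_{B_r}h_ie^{u_i}\geq e^X$, where
\[
X=\int_Mfu_i-\int_Mf\log\frac f{h_i}=\int_Mf\log f-2\cL(f)+O(1)=\log\ep^{-2}+O(1).
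\]
Outside $B_r$ we have $u_i\leq C$. So, whatever the sign of $h_i$ there, $\log\int_Mh_ie^{u_i}\geq X-C\ep^2$. Now \eqref{split} gives $J_h(u)\leq\cF(f,\hat w)+C\ep^2$, and \eqref{expansion} concludes the proof.
\end{proof}

\subsection{Induction on the rank}

\begin{prop}\label{prop-upper}
For all $i\in I_c$ and $p\in M_i^+$ we have $m(h)\leq E_i(p)$. The inequality is strict if $\ell_i(p)>0$.
\end{prop}

\begin{proof}
The value $m_i(p)$ can be approached with smooth $\hat w$. So the first assertion follows from Lemma \ref{lem-test}. We prove the second by induction on $N$.

\textbf{Case 1: $m_i(p)$ is attained.} This includes $N=1$. A minimizer $\hat w$ solves a system of the form \eqref{toda} with right side in $L^2$, so it is bounded. The bracket in Lemma \ref{lem-test} vanishes, and a small $\ep$ gives $m(h)<E_i(p)$.

\textbf{Case 2: $m_i(p)$ is not attained.} Write $c_j=E_j-m_j$ for the explicit part of \eqref{reduced}. Apply Corollary \ref{cor-lower} to $J^{(i)}_{h^{i,p}}$. It gives a critical index $k\neq i$ and a point $y$ with $h_k^{i,p}(y)>0$ such that
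\begin{equation}\label{ind1}
m_i(p)\geq c_k(y)-a_{ik}\rho_i\rho_kG(p,y)+m_{ik}.
\end{equation}
Here $m_{ik}$ is the infimum of the functional of rank $N-2$ with prescribed functions
\[
h_j\exp\big(a_{ij}\rho_iG_p+a_{kj}\rho_kG_y\big),\qquad j\neq i,k,
\]
and terms with a zero coefficient are omitted. Note that $h_k(y)>0$, and that $y\neq p$ if $k\sim i$.

Now delete the two indices in the opposite order. Consider the functional $J^{(k)}_{h^{k,y}}$, which has rank $N-1$ and infimum $m_k(y)$. The index $i$ is critical for it, and $h_i^{k,y}(p)>0$. Since $\Delta G_y=1$ away from $y$,
\[
\Delta\log h_i^{k,y}(p)+\sum_{j\neq k}a_{ij}\rho_j-2K(p)=\ell_i(p)>0.
\]
So the induction hypothesis applies, and gives
\begin{equation}\label{ind2}
m_k(y)<c_i(p)-a_{ik}\rho_i\rho_kG(p,y)+m_{ik}.
\end{equation}
By \eqref{ind1}, \eqref{ind2} and the first assertion,
\[
E_i(p)=c_i(p)+m_i(p)>c_k(y)+m_k(y)=E_k(y)\geq m(h).\qedhere
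\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main} and Corollary \ref{cor}]
Minimal pairs exist by \eqref{Ri}. By Proposition \ref{prop-upper}, $m(h)\leq\Lambda$, and the inequality is strict under \eqref{local}. By Corollary \ref{cor-lower}, every minimizing sequence subconverges to a minimizer when $m(h)<\Lambda$. This proves the theorem.

By \eqref{Ri}, a minimum point $p$ of $E_i$ satisfies $h_i(p)\geq\theta_i\max h_i$ with $\theta_i=\exp(-{\rm osc}_MR_i/\rho_i)$. This proves the corollary.
\end{proof}

\begin{rem}\label{rem-sign}
Suppose that $\ell_i\geq0$ on all of $M_i^+$. In a coordinate disc, and for large $C$, the function $\log h_i^++C|z|^2$ is upper semicontinuous with values in $[-\infty,\infty)$. It has the local sub-mean value property at every point, so it is identically $-\infty$ or locally integrable. Since $M$ is connected, $h_i>0$ almost everywhere. Thus \eqref{global} does not allow $h_i$ to take a negative value when $i$ is critical.

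Corollary \ref{cor} does allow it. Take $SU(3)$ on a flat torus, with $\rho_2<\rho_1=4\pi$ and any $h_2$. Let $k=e^{-G\eta}$, where the smooth density $\eta$ is so concentrated that $\{k<\frac12\theta_1\max k\}$ is nonempty. Lower $k$ inside this set to a function $h_1$ which is negative somewhere. Since $\Delta\log k\geq-1$, the corollary applies.
\end{rem}

\section{Optimality of the condition}

\subsection{Proof of Theorem \ref{thm-converse}}

To use \eqref{expansion} as a lower bound we must absorb the error $T$. We do this by applying \eqref{hls} in a different conformal coordinate.

\begin{lem}\label{lem-T}
There is an absolute constant $C$ such that, if $b>0$, $24b\delta^2\leq1$ and $f$ is supported in $\overline{B_\delta}$, then
\[
\cD(F)\geq2bT-Cb^2\int|z-q|^4d\mu.
\]
\end{lem}

\begin{proof}
Translate so that $q=0$. The support then lies in $\{|z|\leq2\delta\}$. Let $\Phi(z)=z+\xi z^3$, where $|\xi|=b$ and $\xi\int z^2d\mu=bT$. On this disc
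\[
\frac{\Phi(x)-\Phi(y)}{x-y}=1+\xi(x^2+xy+y^2),\qquad|\xi(x^2+xy+y^2)|\leq\frac12,
\]
so $\Phi$ is univalent. Apply \eqref{hls} to the density of $\Phi_*\mu$. Since $\iint xy\,d\mu d\mu=0$, we get
\begin{align*}
0&\leq\cD(F)-2\int\log|1+3\xi z^2|\,d\mu+2\iint\log|1+\xi(x^2+xy+y^2)|\,d\mu d\mu\\
&\leq\cD(F)-6bT+4bT+Cb^2\int|z|^4d\mu.\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-converse}]
Replacing $h_i$ by a function $\tilde h_i$ as in $(ii)$ can only increase the reduced energies, and it changes neither $E_i(p)$ nor $\ell_i(p)$. So $(i,p)$ remains a minimal pair and $\Lambda$ is unchanged. Thus $(i)\Rightarrow(ii)$ follows from Theorem \ref{thm-main}.

Now let $\ell_i(p)\leq0$. We use the notation of Sect.~4.1. Let $\delta<r/2$ and $\lambda>0$. Let $\chi\in C_c^\infty(B_\delta)$ satisfy $0\leq\chi\leq1$ and $\chi=1$ near $p$. Put
\[
\tilde h_i=\chi e^{-\lambda\Psi(|z|)}h_i-(1-\chi)\max_M|h_i|,\qquad\tilde h_j=h_j\quad(j\neq i).
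\]
Then $\tilde h_i$ is as in $(ii)$, and $m(\tilde h)\leq\Lambda$. We shall choose $r$, $\delta$ and $\lambda$, in this order, so that $J_{\tilde h}>\Lambda$ everywhere. Then $J_{\tilde h}$ has no minimizer.

Suppose that $J_{\tilde h}(u)\leq\Lambda$. The density $f=\tilde h_i^+e^{u_i}/\int_M\tilde h_i^+e^{u_i}$ is supported in $B_\delta$, and
\[
\int_Mfu_i-\log\int_M\tilde h_ie^{u_i}\geq\int_Mf\log\frac f{\tilde h_i^+}\geq\int_Mf\log\frac f{h_i}+\lambda P.
\]
So \eqref{split} gives
\begin{equation}\label{conv1}
\Lambda\geq\cF(f,\hat w)+\rho_i\lambda P.
\end{equation}
In particular
\begin{equation}\label{conv2}
J^{(i)}_{h^{i,f}}(\hat w)\leq C_0\quad\text{and}\quad|h_j^{i,f}|\leq C_0,
\end{equation}
where $C_0$ does not depend on $r$, $\delta$, $\lambda$ or $u$. Let $c$ be the corresponding constant of Lemma \ref{lem-alt} for $J^{(i)}$. Fix $r$ so small that $|h_j^{i,f}|\leq c/2$ on $B_{2r}$, for all $j\sim i$ and all densities $f$ supported in $B_r$.

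We claim that for $j\sim i$ the densities $k_j=e^{w_j}/\int_Me^{w_j}$ are bounded in $L^s(B_r)$, uniformly over all such $f$ and all $\hat w$ satisfying \eqref{conv2}. If not, Lemma \ref{lem-alt} gives a sequence for which $k_j^n\rightharpoonup\delta_{x_j}$ with $x_j\in\overline{B_r}$. Then $\limsup\int_Mh_j^{i,f^n}k_j^n\leq c/2$, contrary to \eqref{lower-c}.

By the claim and \eqref{lower-c}, condition \eqref{hyp} holds with $\nu=\mu$ and with $C_1$ independent of $\delta$, $\lambda$ and $u$. Let $C_2$ and $\delta_0$ be given by Lemma \ref{lem-exp}. Put $b=C_2/(2\rho_i)$, and fix $\delta\leq\delta_0$ with $24b\delta^2\leq1$. By Lemma \ref{lem-T}, $\rho_i\cD(F)\geq C_2T-C_3P$, with $C_3$ independent of $\lambda$ and $u$. In \eqref{expansion} we have $E_i(q)\geq\Lambda$, the bracket is nonnegative, and $\ell_i(p)V\leq0$. So \eqref{conv1} yields
\[
\Lambda\geq\Lambda+(\rho_i\lambda-C_2-C_3)P.
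\]
Since $P>0$, this is impossible once $\rho_i\lambda>C_2+C_3$.
\end{proof}

\subsection{Proof of Theorem \ref{thm-sphere}}

The next lemma reduces both remaining theorems to scalar problems.

\begin{lem}\label{lem-jensen}
Let $u\in\cH$ minimize $J$, let $i\in I_c$, and suppose that $h_j\geq0$ for all $j\sim i$. Put $f_j=h_je^{u_j}$. If $\varphi\in H^1(M)$ and $\int_Mf_ie^\varphi>0$, then
\[
\cI(\varphi):=\frac1{16\pi}\int_M|\nabla\varphi|^2+\int_Mf_i\varphi-\log\int_Mf_ie^\varphi\geq0=\cI(0).
\]
If $\cI(\varphi)=0$, then $\varphi$ is constant on $M_j^+$ for each $j\sim i$.
\end{lem}

\begin{proof}
Put $t_j=a_{ij}/a_{ii}$ and $\tilde u_j=u_j+t_j\varphi$. By \eqref{toda} and $a_{ii}\rho_i=8\pi$,
\[
0\leq J_h(\tilde u)-J_h(u)=\rho_i\cI(\varphi)-\sum_{j\sim i}\rho_j\Big(\log\int_Mf_je^{t_j\varphi}-\int_Mf_jt_j\varphi\Big).
\]
By Jensen's inequality each term of the sum is nonnegative, and it vanishes only if $\varphi$ is constant on $M_j^+$.
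\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-sphere}]
Suppose that $u$ is a minimizer. Let $g_0$ be a round metric of unit area conformal to $g$, with area element $dv_0$. Solve $-\Delta_{g_0}\xi=8\pi(f_i\,dv_g/dv_0-1)$ and put $W=f_ie^{-\xi}dv_g/dv_0$. Then
\[
\cI(v-\xi)=\frac1{16\pi}\int_M|\nabla v|^2+\int_Mv\,dv_0-\log\int_MWe^vdv_0+c_0
\]
for a constant $c_0$. Onofri's inequality \cite{O82} says that the sum of the first two terms is at least $\log\int_Me^vdv_0$, with equality when $e^vg_0$ is the pullback of $g_0$ by a M\"obius transformation.

Letting such $v$ concentrate at a maximum point of $W$, we recover the classical fact that $\inf\cI=c_0-\log\max W$, and that it is attained only if $W$ is constant. By Lemma \ref{lem-jensen} it is attained. So $W$ is constant, and $\cI(v-\xi)=0$ for every M\"obius factor $v$, including $v=0$. By the same lemma, every such $v$ is constant on the nonempty open set $M_j^+$, where $j\sim i$. This is false unless the transformation is an isometry of $g_0$. Hence there is no minimizer, and $\inf_\cH J=\Lambda$ by Theorem \ref{thm-main}.
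\end{proof}

In the following two examples we consider $SU(3)$ with $\rho_1=4\pi$ and positive $h_1,h_2$ on a sphere. By Theorem \ref{thm-sphere}, neither example has a minimizer.

\begin{exa}\label{ex-max}
Take a metric of unit area with $K(x_0)<2\pi$ at some point $x_0$. Let $h_1=h_2$ have its only maximum at $x_0$, with vanishing Hessian there. For every $\rho_2\in(0,4\pi]$ and every critical $i$ we have $\ell_i(x_0)>0$. So it is not enough to impose \eqref{local} at the maximum points of the prescribed functions.
\end{exa}

\begin{exa}\label{ex-A}
On the round sphere of unit area, $K=4\pi$ and $R$ is constant. Moreover $4\pi G=-1-\log\sigma$, where $\sigma(x,y)$ is the squared sine of half the angle between $x$ and $y$. Let $h_2$ be a smooth positive density invariant under the antipodal map. Then $\int_M\sigma(x,\cdot)h_2=\frac12$ for all $x$. The function $\Theta(x)=2\int_M\sigma(x,\cdot)G_xh_2$ is smooth. The kernel
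\[
\Delta_x(\sigma G)=-(1-2\sigma)(2+\log\sigma)-(1-\sigma)
\]
is bounded below and tends to $+\infty$ as $\sigma\to0$. So we can fix $h_2$, concentrated near two antipodal points $\pm x_0$, such that $\Delta\Theta(x_0)>2$.

The limit system of \cite{SZI} at a point $x$ amounts to
\[
f=\frac{\sigma(x,\cdot)h_2e^{2\rho_2Gf}}{\int_M\sigma(x,\cdot)h_2e^{2\rho_2Gf}},\qquad A_1(x)=R-\rho_2Gf(x).
\]
For small $\rho_2$, Jensen's inequality bounds every solution $f$ in $L^2$, and hence $Gf$ in $L^\infty$. By the contraction principle, $f$ is then unique and continuous in $x$, and it tends uniformly to $2\sigma(x,\cdot)h_2$ as $\rho_2\to0$. Thus $A_1=R-\rho_2(\Theta+o(1))$ uniformly on $M$.

Define $h_1$ by $2\log h_1=\rho_2(\Theta-\sigma(\cdot,x_0)^2)$. As $\rho_2\to0$, the maximum points of $2\log h_1+A_1$ tend to $x_0$. The function
\[
\ell_1/\rho_2=\tfrac12\Delta\big(\Theta-\sigma(\cdot,x_0)^2\big)-1
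\]
does not depend on $\rho_2$ and is positive near $x_0$. So for small $\rho_2$ we have $\ell_1>0$ at every maximum point of $2\log h_1+A_1$, although $J$ has no minimizer.
\end{exa}

\subsection{Proof of Theorem \ref{thm-torus}}

Let $M=\mathbb C/(\mathbb Z+\ii\mathbb Z)$. We use the theorem of Lin and Wang \cite[Theorem 1.1 and the comment after it]{LW10} that on a rectangular torus
\begin{equation}\label{lw}
\Delta u+8\pi e^u=8\pi\delta_0\quad\text{has no solution}.
\end{equation}
The absence of minimizers for this equation goes back to Chen, Lin and Wang \cite{CLW04}. The renormalized integral of $|\wp|^2$ behind Step 2 below is the quantity which governs blow-up in their analysis.

Let $\eta_n$ be a smooth density supported in $B_{1/n}(0)$, and take
\[
h_1=e^{-(8\pi-\rho_2)G\eta_n},\qquad h_2=\eta_n.
\]
Then $\ell_1=(8\pi-\rho_2)\eta_n\geq0$. We assume that a minimizer $u^n\in\cH$ exists for infinitely many $n$, and derive a contradiction.

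\textbf{Step 1: concentration.} Put $f_n=h_1e^{u_1^n}$ and $v_n=8\pi Gf_n$. By \eqref{toda}, $f_n$ is a constant multiple of $W_ne^{v_n}$, where
\[
W_n=e^{-8\pi G\nu_n},\qquad8\pi\nu_n=(8\pi-\rho_2)\eta_n+\rho_2h_2e^{u_2^n}.
\]
Here $\nu_n$ is a density supported in $B_{1/n}(0)$. So $W_n\to W=e^{-8\pi G_0}$ uniformly.

Consider the scalar functional $J_{W_n}$, with $N=1$, $a_{11}=2$ and $\rho_1=4\pi$. The difference $J_{W_n}(v)-4\pi\cI(v-v_n)$ is constant, so $v_n$ minimizes $J_{W_n}$ by Lemma \ref{lem-jensen}. By \eqref{stable}, $v_n$ is a minimizing sequence for $J_W$. A minimizer $v$ of $J_W$ with $\int_MWe^v=1$ would give the solution $v-8\pi G_0$ of the equation in \eqref{lw}. Hence $v_n$ is in case $(b)$ of Lemma \ref{lem-alt}, with some concentration point $p$.

Since $R$ is constant, Propositions \ref{prop-lower} and \ref{prop-upper} show that $p$ minimizes $G_0$. We have
\[
G_0(x_1+\ii x_2)=\int_0^\infty\big(\vartheta_t(x_1)\vartheta_t(x_2)-1\big)dt,
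\]
where the heat kernel $\vartheta_t$ of $\mathbb R/\mathbb Z$ has its only minimum at $\frac12$. So $p=\frac{1+\ii}2$.

Thus $f_n\rightharpoonup\delta_p$, and $f_n$ is bounded in $L^2_{\rm loc}(M\setminus\{p\})$. It follows that $v_n\to8\pi G_p$ locally uniformly away from $p$. The Weierstrass function $\wp$ of the square lattice has a double zero at $\frac{1+\ii}2$. So, in the coordinate $z$ centred at $p$, the function $e^{8\pi(G_p-G_0)}$ is a constant multiple of $|\wp(z)|^2$. Hence there are positive numbers $\ep_n\to0$ such that
\begin{equation}\label{tail}
f_n/\ep_n\to|\wp|^2\quad\text{locally uniformly in }M\setminus\{p\}.
\end{equation}

\textbf{Step 2: the total mass.} On $\{|z|<\frac12\}$ we have $-\Delta\log f_n=8\pi f_n$ for large $n$. By Liouville's formula,
\[
f_n=\frac{|\Phi_n'|^2}{\pi(1+|\Phi_n|^2)^2}
\]
there, with $\Phi_n$ meromorphic and locally univalent. Let $B=\{|z|<\frac14\}$. After a rotation of the Riemann sphere, $\Phi_n(\frac14)=0$. By \eqref{tail}, the image under $\Phi_n$ of a fixed annulus around $\p B$ has spherical diameter $O(\sqrt{\ep_n})$. So $\Phi_n/\sqrt{\pi\ep_n}$ subconverges on this annulus to a holomorphic function whose derivative has modulus $|\wp|$. The limit is $e^{\ii\theta}\zeta+{\rm const}$, where $\zeta$ is the Weierstrass function with $\zeta'=-\wp$.

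By Stokes' theorem,
\[
\int_Bf_n=\#\{\text{poles of }\Phi_n\text{ in }B\}+\frac1{2\pi\ii}\oint_{\p B}\frac{\overline{\Phi_n}\,d\Phi_n}{1+|\Phi_n|^2}.
\]
The left side tends to $1$ and the last term to $0$, so there is exactly one pole for large $n$. Now use $\int_Mf_n=1$, divide by $\ep_n$ and pass to the limit. We obtain
\[
\int_{M\setminus B}|\wp|^2=-\frac1{2\ii}\oint_{\p B}\bar\zeta\,d\zeta.
\]
Let $\Omega$ be the unit square centred at $z=0$. By Stokes' theorem on $\Omega\setminus B$, the last identity means that $\oint_{\p\Omega}\bar\zeta\,d\zeta=0$.

On the other hand, Legendre's relation and the symmetry of the lattice give $\zeta(z+1)=\zeta(z)+\pi$ and $\zeta(z+\ii)=\zeta(z)-\pi\ii$. So $\xi=\zeta-\pi\bar z$ is doubly periodic. Periodic forms integrate to zero over $\p\Omega$, and therefore
\[
\oint_{\p\Omega}\bar\zeta\,d\zeta=\pi^2\oint_{\p\Omega}z\,d\bar z-\pi\oint_{\p\Omega}\xi\,dz=-2\pi^2\ii\neq0.
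\]
This contradiction shows that $J$ has no minimizer for large $n$, and proves Theorem \ref{thm-torus}. \hfill$\square$

\begin{thebibliography}{99}

\bibitem{B16} Battaglia, Luca, Moser-Trudinger inequalities for singular Liouville systems, Math. Z. 282 (2016), 1169--1190.

\bibitem{Be93} Beckner, William, Sharp Sobolev inequalities on the sphere and the Moser-Trudinger inequality, Ann. of Math. (2) 138 (1993), 213--242.

\bibitem{BM} Brezis, Ha\"{\i}m and Merle, Frank, Uniform estimates and blow-up behavior for solutions of $-\Delta u=V(x)e^u$ in two dimensions, Comm. Partial Differential Equations 16 (1991), 1223--1253.

\bibitem{CL92} Carlen, Eric and Loss, Michael, Competing symmetries, the logarithmic HLS inequality and Onofri's inequality on $S^n$, Geom. Funct. Anal. 2 (1992), 90--104.

\bibitem{CLW04} Chen, Chiun-Chuan, Lin, Chang-Shou and Wang, Guofang, Concentration phenomena of two-vortex solutions in a Chern-Simons model, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) 3 (2004), 367--397.

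\bibitem{CL91} Chen, Wenxiong and Li, Congming, Prescribing Gaussian curvatures on surfaces with conical singularities, J. Geom. Anal. 1 (1991), 359--372.

\bibitem{DJLW97} Ding, Weiyue, Jost, J\"urgen, Li, Jiayu and Wang, Guofang, The differential equation $\Delta u=8\pi-8\pi he^u$ on a compact Riemann surface, Asian J. Math. 1 (1997), 230--248.

\bibitem{Fon} Fontana, Luigi, Sharp borderline Sobolev inequalities on compact Riemannian manifolds, Comment. Math. Helv. 68 (1993), 415--454.

\bibitem{JLW06} Jost, J\"urgen, Lin, Chang-Shou and Wang, Guofang, Analytic aspects of the Toda system. II. Bubbling behavior and existence of solutions, Comm. Pure Appl. Math. 59 (2006), 526--558.

\bibitem{JW01} Jost, J\"urgen and Wang, Guofang, Analytic aspects of the Toda system. I. A Moser-Trudinger inequality, Comm. Pure Appl. Math. 54 (2001), 1289--1319.

\bibitem{LL05} Li, Jiayu and Li, Yuxiang, Solutions for Toda systems on Riemann surfaces, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) 4 (2005), 703--728.

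\bibitem{LW10} Lin, Chang-Shou and Wang, Chin-Lung, Elliptic functions, Green functions and the mean field equations on tori, Ann. of Math. (2) 172 (2010), 911--954.

\bibitem{LSW} Luo, Yong, Sun, Linlin and Wang, Guofang, A flow approach to the Toda system, arXiv:2602.20707.

\bibitem{O82} Onofri, Enrico, On the positivity of the effective action in a theory of random surfaces, Comm. Math. Phys. 86 (1982), 321--326.

\bibitem{SW05} Shafrir, Itai and Wolansky, Gershon, The logarithmic HLS inequality for systems on compact manifolds, J. Funct. Anal. 227 (2005), 200--226.

\bibitem{SZ24} Sun, Linlin and Zhu, Jingyong, An existence result for the Kazdan-Warner equation with a sign-changing prescribed function, Calc. Var. Partial Differential Equations 63 (2024), Paper No. 52.

\bibitem{SZI} Sun, Linlin and Zhu, Xiaobao, Existence results for Toda systems with sign-changing prescribed functions: Part I, arXiv:2412.05578, version of December 2024.

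\bibitem{SZII} Sun, Linlin and Zhu, Xiaobao, Existence results for Toda systems with sign-changing prescribed functions: Part II, arXiv:2412.07537.

\bibitem{W99} Wang, Guofang, Moser-Trudinger inequalities and Liouville systems, C. R. Acad. Sci. Paris S\'er. I Math. 328 (1999), 895--900.

\bibitem{Z24} Zhu, Xiaobao, Another remark on a result of Ding-Jost-Li-Wang, Proc. Amer. Math. Soc. 152 (2024), 639--651.

\end{thebibliography}
\end{document}
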